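\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{examp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{An elementary proof of the Bellamy--Ginzburg identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy and Ginzburg obtained two symmetric function identities by comparing the Hilbert scheme of points in the plane with modules for rational Cherednik algebras. We prove both by a short calculation with determinants.
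\end{abstract}

\maketitle

\centerline{\sf Table of Contents}
\begin{center}
{\footnotesize
\begin{tabular}{ll}
1. & Introduction\\
2. & The identities\\
3. & A hook-content formula\\
4. & Kostka--Foulkes polynomials
\end{tabular}}
\end{center}

\section{Introduction}

In this paper, we give a direct proof of the theorem in which Bellamy and Ginzburg bring together their character formulae for Hilbert schemes, commuting varieties, $D$-modules and Cherednik algebras, \cite[Theorem 7.6.8]{BG}. It consists of two identities. The first concerns a signed sum of products of Littlewood--Richardson coefficients and $(q,t)$-Kostka polynomials. It says that this sum is, up to an explicit factor, a Schur polynomial evaluated on the contents of a Young diagram. The second computes the generalized exponents of those irreducible $PGL_n$-modules whose highest weight has at most one positive entry.

The proof in \cite{BG} computes one graded multiplicity in two ways. One computation rests on Haiman's $n!$ and vanishing theorems, and on Ginzburg's description of the Hodge filtration on the Harish-Chandra module. The other rests on Rouquier's equivalence, the theorems of Varagnolo--Vasserot and Leclerc--Thibon on canonical bases, and the Calaque--Enriquez--Etingof functor. None of these results is used here. We also bypass, and do not reprove, the intermediate character formulae of \cite{BG}. Our argument needs only the classical formulae for Schur functions recalled in section \ref{sec:identities}.

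The idea is to treat all the relevant weights at once. The quantities in question are Schur coefficients of a symmetric function $f$, and we evaluate $f$ at the alphabet $1-u_1-\cdots-u_r$. The result turns out to be a product of linear factors, so the coefficients can be read off from the dual Cauchy identity. The product comes from comparing two difference operators in one variable,
$$
g(x)\mapsto x^r\,g(x/t)\qquad\text{and}\qquad g(x)\mapsto (x-u_1)\cdots(x-u_r)\,g(x/t),
$$
which are conjugate up to an operator of finite rank.

The closest earlier work is that of Etingof, Gorsky and Losev \cite{EGL}. They expressed the characters of the Cherednik modules occurring in \cite{BG} through the plethysm $s_\lambda(z_1^r,z_2^r,\dots)$, which is also our starting point, and related them to the Rosso--Jones formula for torus knots \cite{RJ}. When only one $u_a$ is non-zero, our product reduces to the known fact that this formula gives the invariant of the unknot for the torus knot $T(1,r)$. Bigraded versions of these characters have recently been computed, using Hodge modules, by Boixeda Alvarez, Hameister and Ma \cite{BHM}. We know of no earlier elementary proof of the first identity.

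Several of the devices below are borrowed. Conjugating difference operators by a Gaussian, or by an infinite $t$-product, is the mechanism behind the shift symmetries of Nakatsu and Takasaki \cite{NT1,NT2}. The use of weighted shifts to produce content products appears in the work of Orlov and Scherbin \cite{OS}. The second identity is closer to known results than the first: a formula of the same kind was used by Kirillov \cite{Ki}, and the product from which we deduce it is a case of a factorization due to Lascoux \cite{La}. We prove each of these steps in the form we need.\\

The sections are arranged as follows. Section \ref{sec:identities} states the identities, Theorem \ref{thm:main}, and shows how to extract Schur coefficients from a product. Section \ref{sec:hook} proves the product formula, Theorem \ref{thm:product}, which gives the first identity. Section \ref{sec:kostka} obtains the second identity from a constant term calculation.

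\section{The identities}\label{sec:identities}

Here we set up notation, state the theorem and prove the lemma that is common to both of its parts. Throughout, $n$ and $r$ are positive integers and $m:=rn$.

\subsection{Partitions and plethysm}\label{sec:notation}
The box of a Young diagram in row $i\ge1$ and column $j\ge 1$ has content $\ct(\square)=j-i$. For a partition $\lambda$, with transpose $\lambda'$ and hook lengths $h(\square)$, put
$$
n(\lambda)=\sum_i(i-1)\lambda_i,\qquad H_\lambda(t)=\prod_{\square\in\lambda}(1-t^{h(\square)}),\qquad B_\lambda(q,t)=\sum_{(i,j)\in\lambda}q^{j-1}t^{i-1}.
$$
The sum of the contents of $\lambda$ is $\ct(\lambda)=n(\lambda')-n(\lambda)$.

Square brackets denote plethystic substitution, $Z=z_1+z_2+\cdots$, and $\langle-,-\rangle$ is the form for which the Schur functions are orthonormal. We set $\Omega[Z]=\prod_i(1-z_i)^{-1}$, which is the reciprocal of the series so denoted in \cite{BG}. When working in $N$ variables we write $\delta=(N-1,\dots,1,0)$ and $a_\alpha(x)=\det(x_j^{\alpha_i})$, so that $a_{\eta+\delta}=a_\delta s_\eta$. We use the Cauchy identities \cite[I.4]{Ma} and the specialization \cite[I.3, Example 2]{Ma}
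\begin{equation}\label{eq:principal}
s_\lambda\left[\frac1{1-t}\right]=\frac{t^{n(\lambda)}}{H_\lambda(t)}.
\end{equation}

The $(q,t)$-Kostka polynomials are defined by expanding Macdonald's integral form as $J_\eta=\sum_\nu K_{\nu,\eta}(q,t)\,s_\nu[(1-t)Z]$. At $q=t$ one has $J_\eta=H_\eta(t)s_\eta$, see \cite[VI.8]{Ma}. Hence
\begin{equation}\label{eq:Ktt}
\frac{K_{\nu,\eta}(t,t)}{H_\eta(t)}=\left\langle s_\eta\left[\frac Z{1-t}\right],s_\nu\right\rangle .
\end{equation}
For a dominant weight $\omega$ of $GL_n$ whose entries sum to zero, the Kostka--Foulkes polynomial $K_{\omega,0}(t)$ is the $t$-analogue of the zero weight multiplicity, cf.\ \cite[III.6, Example 4]{Ma}:
\begin{equation}\label{eq:KF}
K_{\omega,0}(t)=\CT\big(s_\omega(w_1,\dots,w_n)\,\Delta_n\big),\qquad \Delta_n:=\prod_{1\le i<j\le n}\frac{1-w_j/w_i}{1-tw_j/w_i}.
\end{equation}
Here $\Delta_n$ is expanded in powers of $t$, and $\CT$ is the constant term in $w_1,\dots,w_n$.

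\subsection{The functions $\G$}
Take $N=m$, and let $\eta^{(0)},\dots,\eta^{(r-1)}$ be partitions of total size $n$. For all $i$ and $j$, add $r\eta^{(j)}_i$ to the $i$-th largest entry of $\delta$ that is congruent to $j$ modulo $r$. Sorting the resulting sequence gives $\eta+\delta$ for some $\eta\vdash m$. The partitions obtained in this way are those with empty $r$-core. The tuple $(\eta^{(j)})_j$ is the $r$-quotient $\quo(\eta)$, and the sign of the sorting permutation is the $r$-sign $\varepsilon_r(\eta)$.

For $\lambda\vdash n$, put $c^\lambda_{\quo(\eta)}=\langle\prod_j s_{\eta^{(j)}},s_\lambda\rangle$. Littlewood's formula \cite{Li} reads
\begin{equation}\label{eq:littlewood}
s_\lambda(z_1^r,z_2^r,\dots)=\sum_\eta d_{\lambda,\eta}\,s_\eta,\qquad d_{\lambda,\eta}:=\varepsilon_r(\eta)\,c^\lambda_{\quo(\eta)},
\end{equation}
where $\eta$ runs over the partitions of $m$ with empty $r$-core. To see it, take the Laplace expansion of $a_\delta(x)$ with the exponents grouped by residue modulo $r$. Each term splits the variables into $r$ blocks $I_j$ of size $n$. Multiplying that term by $s_\lambda(x^r)=\sum c^\lambda_{\quo(\eta)}\prod_js_{\eta^{(j)}}(x^r_{I_j})$ raises the exponents exactly as described above, and summing over the splittings gives $\sum_\eta d_{\lambda,\eta}a_{\eta+\delta}$.

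For $\nu\vdash m$, the function defined in \cite[\S\S6.6, 7.4]{BG} is
\begin{equation}\label{eq:G}
\G(\lambda,\nu;t)=\sum_\eta\varepsilon_r(\eta)\,c^\lambda_{\quo(\eta)}\;t^{\frac m2-\frac{\ct(\eta)}r}\;\frac{K_{\nu,\eta}(t,t)}{H_\eta(t)}.
\end{equation}
If we introduce the symmetric function
$$
F_\lambda:=t^{\frac{m-n}2}\sum_\eta d_{\lambda,\eta}\;t^{-\frac{\ct(\eta)}r}\,s_\eta,
$$
then (\ref{eq:Ktt}) turns this definition into
\begin{equation}\label{eq:GF}
\G(\lambda,\nu;t)=t^{\frac n2}\left\langle F_\lambda\left[\frac Z{1-t}\right],s_\nu\right\rangle .
\end{equation}

\subsection{Statement of the theorem}
For a partition $\mu$ with at most $n-1$ parts, put
$$
\mu^\star=(|\mu|,-\mu_{n-1},\dots,-\mu_1),\qquad(\mu^\star)^\dagger=\mu^\star+\big((\mu_1+1)^n\big).
$$
In \cite[\S5.3]{BG}, the symmetric function $\Phi_\mu$ is defined as the preimage of $s_\mu$ under the operator that sends a Schur function to the sum of all Schur functions obtained from it by removing a horizontal strip. By the branching rule this operator is $f\mapsto f[Z+1]$, so
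\begin{equation}\label{eq:Phi}
\Phi_\mu=s_\mu[Z-1].
\end{equation}

\begin{thm}[{\cite[Theorem 7.6.8]{BG}}]\label{thm:main}
For every $\lambda\vdash n$ and every partition $\mu$ with at most $n-1$ parts, we have
\begin{equation}\label{eq:first}
\Phi_\mu\big[B_\lambda(q,q^{-1})\big]=q^{\frac n2+n(\lambda)}\,H_\lambda(q^{-1})\;\G\big(\lambda,(\mu^\star)^\dagger;q^{-1}\big)
\end{equation}
and
\begin{equation}\label{eq:second}
K_{\mu^\star,0}(t)=\Phi_\mu\left[\frac{1-t^n}{1-t}\right].
\end{equation}
\end{thm}

\subsection{Extracting coefficients}
Let $u_1,\dots,u_r$ be indeterminates, and set
$$
U=u_1+\cdots+u_r,\qquad P(x)=(x-u_1)\cdots(x-u_r).
$$

\begin{lem}\label{lem:extract}
Let $f$ be a homogeneous symmetric function of degree $m$ such that
$$
f[1-U]=C\cdot P(1)P(b_2)\cdots P(b_n),
$$
where $C$, the $b_i$ and the coefficients of $f$ do not involve the $u_a$. If $\mu$ has at most $n-1$ parts and $\mu_1\le r$, then
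$$
\langle f,s_{\mu^\star+(r^n)}\rangle=C\cdot s_\mu(b_2,\dots,b_n).
$$
\end{lem}

\begin{proof}
Write $\mu^\star+(r^n)=(k,\kappa)$, where $\kappa=(r-\mu_{n-1},\dots,r-\mu_1)$. For large $N$, the number $\langle f,s_{(k,\kappa)}\rangle$ is the coefficient of $z_0^{k+N}z^{\kappa+\delta}$ in
$$
f(z_0,z_1,\dots,z_N)\cdot\prod_{i=1}^N(z_0-z_i)\cdot a_\delta(z_1,\dots,z_N).
$$
By homogeneity we may put $z_0=1$. So this number is the coefficient of $s_\kappa[Z]$ in $f[1+Z]\,\Omega[-Z]$.

Now substitute $Z=-U$. The functions $s_\sigma[-U]=(-1)^{|\sigma|}s_{\sigma'}(u_1,\dots,u_r)$ vanish for $\sigma_1>r$ and are linearly independent for $\sigma_1\le r$. Since $\kappa_1\le r$, we are looking for the coefficient of $s_\kappa[-U]$ in
$$
f[1-U]/P(1)=C\prod_{i=2}^n\prod_{a=1}^r(b_i-u_a).
$$
The partitions $\kappa$ and $\mu$ are complementary in the rectangle $(r^{n-1})$. By the dual Cauchy identity \cite[I.4, Example 5]{Ma}, the coefficient is therefore $C\,s_\mu(b_2,\dots,b_n)$.
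\end{proof}

\section{A hook-content formula}\label{sec:hook}

In this section we check that $F_\lambda[Z/(1-t)]$ satisfies the hypothesis of Lemma \ref{lem:extract}, and deduce the first identity.

\subsection{The product}
For $r=1$, the following statement is the usual hook-content formula.

\begin{thm}\label{thm:product}
For every $\lambda\vdash n$,
$$
F_\lambda\left[\frac{1-U}{1-t}\right]=s_\lambda\left[\frac1{1-t}\right]\cdot\prod_{\square\in\lambda}P\big(t^{-\ct(\square)}\big).
$$
\end{thm}

\begin{examp}
For $r=2$ and $\lambda=(2)$ we have $F_\lambda=t^{-2}s_{(4)}-s_{(3,1)}+t\,s_{(2,2)}$, and its value at $(1-u_1-u_2)/(1-t)$ is
$$
\frac{(1-u_1)(1-u_2)(t^{-1}-u_1)(t^{-1}-u_2)}{(1-t)(1-t^2)}.
$$
\end{examp}

We prove Theorem \ref{thm:product} in $N\ge m$ variables $x_1,\dots,x_N$ and then let $N$ tend to infinity. The ground field is $\F=\Q(u_1,\dots,u_r)(\!(t^{1/2r})\!)$. Identify $\F[x_1,\dots,x_N]$ with $\F[x]^{\otimes N}$, so that $a_\alpha$ corresponds to $x^{\alpha_1}\wedge\cdots\wedge x^{\alpha_N}$. For a linear operator $S$ on $\F[x]$, let $S_i$ denote $S$ acting in the variable $x_i$. The $S_i$ commute. For a symmetric function $f$, the operator $f(\bS):=f(S_1,\dots,S_N)$ preserves alternating polynomials. The two operators to be compared are
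$$
(Tg)(x)=x^r\,g(x/t),\qquad(Dg)(x)=P(x)\,g(x/t).
$$

\subsection{The operator $T$}
This operator produces the left hand side of the theorem.

\begin{lem}\label{lem:T}
We have $t^{n(N-1)}\,s_\lambda(\bT)\,a_\delta=a_\delta\cdot F_\lambda(x_1,\dots,x_N)$.
\end{lem}

\begin{proof}
Define $\Theta$ by $\Theta x^k=t^{-k(k-r)/2r}x^k$. Then $\Theta x^r\Theta^{-1}$ sends $x^k$ to $t^{-k}x^{k+r}$, so it equals $T$. Each $a_{\eta+\delta}$ is an eigenvector of $\Theta^{\otimes N}$, with eigenvalue $\theta_\eta$ say, and (\ref{eq:littlewood}) gives
$$
s_\lambda(\bT)\,a_\delta=\sum_\eta d_{\lambda,\eta}\,\frac{\theta_\eta}{\theta_\emptyset}\,a_{\eta+\delta}.
$$
Adding a box of content $c$ to $\eta$ raises one exponent from $k=N-1+c$ to $k+1$, which multiplies $\theta_\eta$ by $t^{-(2k+1-r)/2r}$. Taking the product over the $m=rn$ boxes of $\eta$, we get
$\theta_\eta/\theta_\emptyset=t^{-\ct(\eta)/r-n(N-1)+(m-n)/2}$, as required.
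\end{proof}

\subsection{The operator $D$}
This operator produces the right hand side. Put $\xi=(1,t,\dots,t^{N-1})$.

\begin{lem}\label{lem:D}
For every partition $\sigma$ with at most $N$ parts,
$$
t^{|\sigma|(N-1)}\,\frac{\big(s_\sigma(\bD)\,a_\delta\big)(\xi)}{a_\delta(\xi)}=s_\sigma(\xi)\prod_{\square\in\sigma}P\big(t^{-\ct(\square)}\big).
$$
\end{lem}

\begin{proof}
Let $\zeta=(t^{N-1},\dots,t^{N-1})$ and $\pi(k)=\prod_{l=0}^{k-1}P(t^{N-1-l})\ne0$. For any polynomial $g$ in $N$ variables,
\begin{equation}\label{eq:Dalpha}
\big(D_1^{\alpha_1}\cdots D_N^{\alpha_N}g\big)(\zeta)=\prod_i\pi(\alpha_i)\cdot g(t^{N-1-\alpha_1},\dots,t^{N-1-\alpha_N}).
\end{equation}
Define a linear functional on $\F[y_1,\dots,y_N]$ by $L(h)=\big(h(D_1,\dots,D_N)\,a_\delta\big)(\zeta)$. By (\ref{eq:Dalpha}), $L(y^\alpha)$ is alternating in $\alpha$. The polynomials $y^\delta s_\sigma(y)$ and $y^{\sigma+\delta}$ have the same antisymmetrization, so $L(y^\delta s_\sigma)=L(y^{\sigma+\delta})$. Apply (\ref{eq:Dalpha}) to both sides, with $g=s_\sigma(\bD)a_\delta$ on the left and $g=a_\delta$ on the right. Since $t^{N-1-\delta_i}=\xi_i$, the result is
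$$
\big(s_\sigma(\bD)\,a_\delta\big)(\xi)=\prod_i\frac{\pi(\sigma_i+\delta_i)}{\pi(\delta_i)}\cdot a_\delta(t^{-\sigma_1}\xi_1,\dots,t^{-\sigma_N}\xi_N).
$$
The product of the ratios is $\prod_{(i,j)\in\sigma}P(t^{i-j})$.

It remains to divide the last factor by $a_\delta(\xi)$. Write $t^{-\beta}$ for the point $(t^{-\beta_1},\dots,t^{-\beta_N})$. Transposing a determinant gives $a_\alpha(t^{-\beta})=a_\beta(t^{-\alpha})$. By homogeneity, the quotient is therefore
$$
\frac{a_\delta(t^{-\sigma-\delta})}{a_\delta(t^{-\delta})}=\frac{a_{\sigma+\delta}(t^{-\delta})}{a_\delta(t^{-\delta})}=s_\sigma(t^{-\delta})=t^{-|\sigma|(N-1)}s_\sigma(\xi).\qedhere
$$
\end{proof}

\subsection{Comparison of $T$ and $D$}
Put $A=-U/(1-t)$ and $X=x_1+\cdots+x_N$. Define an operator $\Gamma$ on $\F[x]$ by $\Gamma x^k=h_k[x+A]$. It is unitriangular, hence invertible.

\begin{lem}\label{lem:Gamma}
\begin{enumerate}
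\item If $\eta$ has at most $N$ parts, then $\Gamma^{\otimes N}a_{\eta+\delta}=a_\delta\cdot s_\eta[X+A]$.
\item There are scalars $b_\sigma\in\F$, independent of $N\ge m$, such that
$$
\Gamma^{\otimes N}s_\lambda(\bT)\,a_\delta=s_\lambda(\bD)\,a_\delta+\sum_{|\sigma|<n}b_\sigma\,s_\sigma(\bD)\,a_\delta .
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\Gamma$ multiplies the series $(1-xw)^{-1}$ by $\Omega[wA]$. Put $W=w_1+\cdots+w_N$ and apply $\Gamma^{\otimes N}$ to Cauchy's determinant
$$
\det\Big(\frac1{1-x_iw_j}\Big)=\sum_\eta a_{\eta+\delta}(x)\,a_{\eta+\delta}(w)=a_\delta(x)\,a_\delta(w)\,\Omega[XW].
$$
We obtain $a_\delta(x)a_\delta(w)\Omega[(X+A)W]=a_\delta(x)\sum_\eta s_\eta[X+A]\,a_{\eta+\delta}(w)$. Now compare the coefficients of $a_{\eta+\delta}(w)$.

(2) For a Laurent series in $x^{-1}$, let $[\ \cdot\ ]_+$ denote its polynomial part and $[\ \cdot\ ]_-$ the rest. Setting $\gamma(x)=\Omega[A/x]$, we have $\Gamma g=[\gamma g]_+$. Moreover,
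$$
\gamma(x)/\gamma(x/t)=\Omega[-U/x]=P(x)/x^r,
$$
which says that $\gamma\cdot Tg=D(\gamma g)$. For $j\ge1$ it follows that
$$
\Gamma T^jg=\big[D^j(\gamma g)\big]_+=D^j\Gamma g+\big[D^j[\gamma g]_-\big]_+ .
$$
The last term lies in the space $V_j$ of polynomials of degree less than $rj$. So, if $S=\Gamma T\Gamma^{-1}$, the operator $E=S^j-D^j$ maps all of $\F[x]$ into $V_j$. Let $\beta_j$ be its trace on $V_j$. This scalar does not involve $N$.

Suppose that $|\eta|\le N-rj$. Then the wedge $a_{\eta+\delta}$ ends with $x^{rj-1}\wedge\cdots\wedge x\wedge1$, a basis of $V_j$. The operator $\sum_iE_i$ acts on this wedge as a derivation. Applying $E$ to any of the earlier factors gives zero, and the last $rj$ factors contribute the trace. Hence
$$
p_j(\bS)\,a_{\eta+\delta}=\big(p_j(\bD)+\beta_j\big)\,a_{\eta+\delta}\qquad\text{whenever }|\eta|\le N-rj,
$$
where $p_j$ is the power sum. Since $p_j(\bD)$ raises degrees by at most $rj$, and $N\ge rn$, we may apply this repeatedly to get
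$$
p_{j_1}(\bS)\cdots p_{j_l}(\bS)\,a_\delta=\prod_{i=1}^l\big(p_{j_i}(\bD)+\beta_{j_i}\big)\,a_\delta\qquad\text{whenever }j_1+\cdots+j_l=n.
$$
Thus $s_\lambda(\bS)a_\delta=\tilde s_\lambda(\bD)a_\delta$, where $\tilde s_\lambda$ is obtained from $s_\lambda$ by the substitution $p_j\mapsto p_j+\beta_j$. The function $\tilde s_\lambda$ is independent of $N$, and equals $s_\lambda$ plus terms of lower degree. Finally, $\Gamma^{\otimes N}a_\delta=a_\delta$ by (1), so $\Gamma^{\otimes N}s_\lambda(\bT)a_\delta=s_\lambda(\bS)a_\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
Apply $\Gamma^{\otimes N}$ to Lemma \ref{lem:T}. By Lemma \ref{lem:Gamma},
$$
a_\delta\cdot F_\lambda[X+A]=t^{n(N-1)}\sum_\sigma b_\sigma\,s_\sigma(\bD)\,a_\delta,
$$
where the sum is over $\sigma=\lambda$, with $b_\lambda=1$, and over all $\sigma$ with $|\sigma|<n$. Evaluate at $\xi$, where $X=(1-t^N)/(1-t)$, and use Lemma \ref{lem:D}:
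$$
F_\lambda\left[\frac{1-t^N-U}{1-t}\right]=\sum_\sigma t^{(n-|\sigma|)(N-1)}\,b_\sigma\;s_\sigma\left[\frac{1-t^N}{1-t}\right]\prod_{\square\in\sigma}P\big(t^{-\ct(\square)}\big).
$$
Let $N\to\infty$ in the $t$-adic topology of $\F$. The finitely many terms with $|\sigma|<n$ tend to zero, and the theorem follows.\qed

\subsection{Proof of the first identity}
Choose $r\ge\mu_1$ and let $f=F_\lambda[Z/(1-t)]$. The box $(1,1)$ of $\lambda$ has content zero. By Theorem \ref{thm:product} and (\ref{eq:principal}), Lemma \ref{lem:extract} applies with $C=t^{n(\lambda)}/H_\lambda(t)$, and with $b_2,\dots,b_n$ the monomials $t^{-\ct(\square)}$ attached to the other boxes. Their sum is $B_\lambda(t^{-1},t)-1$. Using (\ref{eq:GF}) and (\ref{eq:Phi}), we conclude that
\begin{equation}\label{eq:allr}
\G\big(\lambda,\mu^\star+(r^n);t\big)=\frac{t^{\frac n2+n(\lambda)}}{H_\lambda(t)}\cdot\Phi_\mu\big[B_\lambda(t^{-1},t)\big].
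\end{equation}
Taking $r=\mu_1+1$ and $t=q^{-1}$ gives (\ref{eq:first}).\qed

\begin{rem}
Formula (\ref{eq:allr}) holds for every positive $r\ge\mu_1$. In particular, the case $r=2$ needs no special treatment. In \cite[\S6.3]{BG}, that case depends on assuming Rouquier's equivalence at the parameter $1/2$.
\end{rem}

\section{Kostka--Foulkes polynomials}\label{sec:kostka}

The second identity also follows from Lemma \ref{lem:extract}, this time applied to a Hall--Littlewood function.

\subsection{A constant term}
Keeping $r$ fixed, define
$$
Q_n[Z]:=\CT\Big(\Delta_n\prod_{i=1}^nw_i^{-r}\,\Omega[w_iZ]\Big),\qquad Q_0:=1.
$$
This is the modified Hall--Littlewood function of the rectangle $(r^n)$. It is homogeneous of degree $m$. The Cauchy identity and (\ref{eq:KF}) give
\begin{equation}\label{eq:QK}
\langle Q_n,s_{\mu^\star+(r^n)}\rangle=K_{\mu^\star,0}(t)\qquad\text{for }\mu_1\le r.
\end{equation}

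\begin{prop}[cf.\ \cite{La}]\label{prop:Q}
For an indeterminate $y$, we have $Q_n[y-U]=P(y)P(ty)\cdots P(t^{n-1}y)$.
\end{prop}

\begin{proof}
We have $w^{-r}\Omega[w(y-U)]=P(1/w)/(1-yw)$, expanded in increasing powers of $w$. For any polynomial $R$, the constant term of $R(1/w)/(1-yw)$ is $R(y)$. Use this to eliminate $w_1$, taking
$$
R(v)=P(v)\prod_{j=2}^n\frac{1-vw_j}{1-tvw_j}.
$$
This is legitimate because the coefficient of each power of $t$ in $R$ is a polynomial in $v$. Multiplication by $R(y)$ contributes $P(y)$, and replaces each remaining factor $(1-yw_j)^{-1}$ by $(1-tyw_j)^{-1}$. Hence $Q_n[y-U]=P(y)\,Q_{n-1}[ty-U]$, and we finish by induction.
\end{proof}

\subsection{Proof of the second identity}
Choose $r\ge\mu_1$ and put $y=1$ in Proposition \ref{prop:Q}. Then Lemma \ref{lem:extract} applies to $Q_n$, with $C=1$ and $b_i=t^{i-1}$. By (\ref{eq:QK}) and (\ref{eq:Phi}),
$$
K_{\mu^\star,0}(t)=s_\mu(t,t^2,\dots,t^{n-1})=\Phi_\mu\left[\frac{1-t^n}{1-t}\right].
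$$
This is (\ref{eq:second}), and the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
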